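\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\relcat}{relcat}
\DeclareMathOperator{\Msecat}{Msecat}
\DeclareMathOperator{\Lrelcat}{Lrelcat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\MTC}{MTC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Perturbations, Relative Category and\\ Rational Topological Complexity}
\author{Claude}
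\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sections of Ganea fibrations by treating a space that retracts onto a
subspace as a perturbation of its linearization along that subspace. This extends
Hess's theorem on rational Lusternik--Schnirelmann category to the relative
category of every map with a homotopy retraction: rationally, it equals its
linear approximation. Consequently the rational topological complexity of a simply
connected space exceeds its module approximation by at most one. For Poincar\'e
duality spaces the two are equal, agree with monoidal topological complexity, and
are additive on products. We also disprove the conjecture of Doeraene and El
Haouari that sectional and relative category agree for maps with a homotopy
retraction.
\end{abstract}

\tableofcontents

\section{Introduction}

Finding a section of a Ganea fibration is a nonlinear problem, and its
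linearization is a problem about modules. We compare the two by the method that
Schlessinger and Stasheff \cite{SS} use to classify rational homotopy types.
A model is written as a perturbation of a bigraded resolution, and the
perturbation is controlled by derivations that shift a weight. Here the weight is
the order of vanishing along a subspace. An estimate on the shift turns a solution
of the linear problem into a derivation that exhibits the Ganea fibration as a
cone. The vertex of the cone is the section we want.

The ground field is $\Q$. Spaces are simply connected CW complexes whose rational
homology has finite type. We write $SE$ for the free graded commutative algebra
on $E$, and ``dgca'' for differential graded commutative algebra.

\subsection{Background}

For a map $f:Y\to X$, let $G_m(f)\to X$ be the join over $X$ of $m+1$ copies of a
fibration replacing $f$, and let $\alpha_m:Y\to G_m(f)$ be the canonical map.
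The {\bf sectional category} $\secat(f)$ is the least $m$ for which
$G_m(f)\to X$ has a section $\sigma$. The {\bf relative category} $\relcat(f)$ is
the least $m$ for which there is a section with $\sigma f\simeq\alpha_m$.
Doeraene and El Haouari \cite{DH1} introduced the latter and proved
\begin{equation}\label{upto}
\secat(f)\le\relcat(f)\le\secat(f)+1 .
\end{equation}
The sectional category of $*\to X$ is $\cat(X)$. That of the diagonal
$\Delta_r:X\to X^r$, $r\ge2$, is the $r$-th topological complexity $\TC_r(X)$,
and $\TC=\TC_2$ is Farber's invariant \cite{Fa}. The relative category of
$\Delta_2$ is the monoidal topological complexity $\TC^M(X)$ of Iwase and Sakai
\cite{IS,CGV}. All these maps have homotopy retractions.

Two questions about such maps concern us. The first is the conjecture of Doeraene
and El Haouari \cite{DH2} that $\secat(f)=\relcat(f)$ whenever $f$ has a homotopy
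retraction. Its special case $\TC=\TC^M$ is the Iwase--Sakai conjecture. That case
is known under a hypothesis on dimension and connectivity \cite{Dr}, and analogues
for several lower bounds are proved in \cite{CGV}.

The second asks how far Hess's theorem extends. F\'elix and Halperin \cite{FH}
described rational category by a retraction of algebras, and Hess \cite{He} proved
that a retraction of modules suffices. Her theorem underlies the product formula
and the formula for Poincar\'e duality spaces in \cite{FHL}. The module
approximation $\Msecat(f)\le\secat(f)$ was defined for all maps in \cite{FGKV}.
For $f=\Delta_r$ it is written $\MTC_r$. For maps without a retraction the
inequality can be strict, as Stanley's spherical fibrations show \cite{St}.
Carrasquel-Vera \cite{C1} extended the F\'elix--Halperin description to maps with
a retraction, proving a conjecture of Jessup, Murillo and Parent \cite{JMP}.
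Whether $\TC=\MTC$ for rational spaces has remained open; see \cite{JMP,C2}.
Equality is known for formal spaces and for certain elliptic spaces
\cite{JMP,HRV}.

Let $\varphi:A\to B$ be a surjective dgca model of $f$, with kernel $K$. Write
$\mathcal D(A)$ for the derived category of dg $A$-modules, and put
$$K^{(p)}=K\lot_A\cdots\lot_AK\qquad(p\text{ factors}).$$
Multiplication gives a morphism $\mu_p:K^{(p)}\to K$ in $\mathcal D(A)$.

\begin{definition}
$\Msecat(f)$ is the least $m$ for which the composite $K^{(m+1)}\to K\to A$ is
zero in $\mathcal D(A)$. The {\bf linear relative category} $\Lrelcat(f)$ is the
least $m$ for which $\mu_{m+1}$ itself is zero.
\end{definition}

Both are invariant under quasi-isomorphisms of surjections. The first agrees with
the invariant of \cite{FGKV}; see \S\ref{ganea}. Since $\mu_{m+2}$ is obtained
from $K^{(m+1)}\to A$ by tensoring with $K$, we have
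$\Lrelcat(f)\le\Msecat(f)+1$.

\begin{main}\label{main}
If $f$ is a map of rational spaces with a homotopy retraction, then
$$\relcat(f)=\Lrelcat(f).$$
\end{main}

\begin{corollary}\label{one}
For such a map,
$$\Msecat(f)\le\secat(f)\le\relcat(f)\le\Msecat(f)+1.$$
In particular, $\MTC_r(X)\le\TC_r(X)\le\MTC_r(X)+1$ for every rational space $X$.
\end{corollary}

\subsection{Control by derivations}

When $f$ has a retraction we may take $A=B\otimes SV$, with $K$ generated by $V$.
Give $V$ weight one. The differential of $A$ is then a weight-preserving
differential plus a perturbation that raises weight. We resolve $A/K^{m+1}$ by
perturbing a Tate--Jozefiak resolution, and we do so naturally in $V$. Naturality
forces the perturbation to raise the {\bf excess}, which is weight minus
resolution degree.

The generators of this resolution come in two kinds. Those needed to resolve
$A/K^{m+1}$ as a module have excess $m$, and all the others have excess at least
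$2m-1$. Because of this gap, a module retraction with values in $K$ extends by
zero to a derivation. That derivation acts on the fibre with positive integer
eigenvalues. Projection onto its eigenvalue zero is a retraction of algebras.

\subsection{Applications}

For closed manifolds the possible error in Corollary \ref{one} disappears.

\begin{theorem}\label{pd}
Let $X$ be a rational space whose cohomology satisfies Poincar\'e duality, let
$SW$ be its minimal model, and let $r\ge2$. Let $K$ be the kernel of the
multiplication $(SW)^{\otimes r}\to SW$. Then
$$\TC_r(X)=\relcat(\Delta_r)=\MTC_r(X),$$
and this number is the largest $p$ for which the top cohomology class of $X^r$ is
represented by a cocycle in $K^p$. In particular $\TC(X)=\TC^M(X)$.
\end{theorem}

\begin{corollary}\label{product}
If $X$ and $X'$ are two such spaces, then
$$\TC_r(X\times X')=\TC_r(X)+\TC_r(X').$$
\end{corollary}

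These results apply to the rationalization of every closed simply connected
manifold, and to every rationally elliptic space. The corresponding statements
for $\MTC$ are due to Carrasquel-Vera with Kahl and Vandembroucq \cite{CKV}, and
with Parent and Vandembroucq \cite{CPV}. The new point is that they hold for $\TC$
and $\TC^M$.

The difference between $K$ and $A$ as targets of multiplication also decides the
first question.

\begin{theorem}\label{counter}
Let $m\ge2$ and $X=(S^{2m+1}\times S^2)\vee\CP^m$. Let $f:S^{2m+1}\to X$ be the
sum of the inclusion of the factor $S^{2m+1}$ and the Hopf map to $\CP^m$. Then
$f$ has a homotopy retraction, but
$$\secat(f)=m,\qquad \relcat(f)=m+1 .$$
The same values hold after rationalization. Thus the Doeraene--El Haouari
conjecture is false, both for finite complexes and for rational spaces.
\end{theorem}

We do not decide whether $\TC=\MTC$ for rational spaces without Poincar\'e
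duality. Nor do we decide the Iwase--Sakai conjecture in general: the maps in
Theorem \ref{counter} are not diagonals.

\subsection{Outline}

In \S\ref{models} we translate sections of Ganea fibrations into algebra. In
\S\ref{filtered} we build the natural resolution and perturb it. The Main Theorem
is proved in \S\ref{proof}, and Theorem \ref{pd} in \S\ref{duality}. The examples
are in \S\ref{examples}, which needs only \S\ref{models} and Lemma \ref{compare}.
Standard facts about Sullivan algebras and semifree modules are taken from
\cite{FHT}.

Several ingredients have earlier sources. Perturbed Tate--Jozefiak resolutions
come from \cite{HS,SS}. Filtering a model of $SV/S^{>m}V$ by word length is
central to \cite{FH,He}. Splitting an object by lifting a grading automorphism or
an Euler derivation goes back to the formality criteria of Sullivan \cite{Su} and
Kaledin \cite{Ka}. Our examples are built on the space of Lemaire and Sigrist
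\cite{LS}.

\section{Models of maps with a retraction}\label{models}

\subsection{Split models}

Let $\rho:X\to Y$ be a homotopy retraction of $f$. Its homotopy fibre is simply
connected, since $\rho$ is surjective on homotopy groups. Let $B$ be the minimal
model of $Y$, and let $B\to A=B\otimes SV$ be a minimal relative Sullivan model of
$\rho$. By homotopy extension, $f$ has a model $\varphi:A\to B$ that is the
identity on $B$. Replace each $v\in V$ by $v-\varphi(v)$. Then
$$K=\ker\varphi=B\otimes S^+V .$$
We call $A$ a {\bf split model} of $f$. Here $V=V^{\ge2}$ has finite type,
$A^1=0$, and $d$ is decomposable. Also $H(K)$ is the kernel of $f^*$.

The {\bf weight} on $A$ is word length in $V$. Write
$$d=d_0+d_1+d_2+\cdots,$$
where $d_r$ raises weight by $r$. Then $d_0$ is a differential extending that of
$B$, with $d_0V\subset B^+\otimes V$. For $r\ge1$ the derivation $d_r$ is
$B$-linear. This is where the retraction enters.

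\subsection{Ganea fibrations}\label{ganea}

Make $f$ a cofibration, and let $T^m\subset X^{m+1}$ consist of the tuples with at
least one coordinate in $Y$. We use two known facts.

First, $G_m(f)$ is the homotopy pullback of $T^m\to X^{m+1}$ along the diagonal of
$X$. Under this identification $\alpha_m$ is induced by the diagonal of $Y$
\cite{DH1}. Second, the inclusion $T^m\subset X^{m+1}$ is modelled by the
projection
$$A^{\otimes(m+1)}\to A^{\otimes(m+1)}/K^{\otimes(m+1)}$$
\cite{FT}.

Take a relative Sullivan model of this projection, and extend scalars along the
multiplication $A^{\otimes(m+1)}\to A$. The result is a relative Sullivan model
$A\to\mathcal G$ of $G_m(f)\to X$. Multiplication induces a map of $A$-algebras
$$\gamma:\mathcal G\to A/K^{m+1}.$$
We also write $\varphi$ for the map $A/K^{m+1}\to B$. Then
$\alpha=\varphi\gamma$ models $\alpha_m$.

As an $A$-module, $\mathcal G$ is the cone of $K^{(m+1)}\to A$, and $\ker\alpha$
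is the cone of $\mu_{m+1}$. So $\Msecat(f)\le m$ says exactly that
$A\to\mathcal G$ has a retraction in $\mathcal D(A)$. This is the definition in
\cite{FGKV}.

\begin{lemma}\label{topology}
Let $f$ have a homotopy retraction, and let $m\ge1$.
\begin{enumerate}
\item If $\secat(f)\le m$, then $\Msecat(f)\le m$. If $\relcat(f)\le m$, then
$\Lrelcat(f)\le m$.
\item Suppose that $X$ and $Y$ are rational. Let $\pi:L\to A/K^{m+1}$ be a
quasi-isomorphism of $A$-algebras, and let $\lambda:L\to A$ be a map of
$A$-algebras with $\varphi\lambda=\varphi\pi$. Then $\relcat(f)\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A section $\sigma$ gives an $A$-algebra map $\lambda:\mathcal G\to A$. This
proves the first statement.

Suppose also that $\sigma f\simeq\alpha_m$. The homotopy projects to a loop of
maps $Y\to X$. Lift this loop by $\sigma$ and concatenate its reverse with the
homotopy. The result can be deformed to a homotopy over $X$. Hence
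$\varphi\lambda\simeq\alpha$ relative to $A$. Since $\varphi$ is surjective, we
can change $\lambda$ by a homotopy relative to $A$ so that
$\varphi\lambda=\alpha$. Then $\lambda$ retracts $\ker\alpha$ onto $K$, and so
$\mu_{m+1}=0$.

(2) The map $\pi$ is surjective, so $\gamma$ lifts to an $A$-algebra map
$\tilde\gamma:\mathcal G\to L$. Then $\lambda\tilde\gamma$ is a retraction of
$A\to\mathcal G$, and $\varphi\lambda\tilde\gamma=\alpha$. The space $G_m(f)$ is
simply connected, rational and of finite type. So this retraction is realized by
a section $\sigma$ with $\sigma f\simeq\alpha_m$.
\end{proof}

The case $m=0$ needs no argument. Each of the four invariants vanishes exactly
when $H(K)=0$, provided the spaces are rational.

\section{The filtered model}\label{filtered}

\subsection{A natural Tate--Jozefiak resolution}

We work with Schur functors of a graded vector space $E$,
$$F(E)=\bigoplus_w F(w)\otimes_{\Sigma_w}E^{\otimes w}.$$
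Here $F(w)$ is a finite dimensional representation of the symmetric group, and
$w$ is the {\bf weight}. Each $F(w)$ carries a {\bf resolution degree} $i\ge0$,
which contributes $-i$ to the cohomological degree. We define
$$\text{excess}=w-i.$$
Excess is additive on products, and $E$ has excess $1$.

Schur functors are closed under $\otimes$ and $S$. In characteristic zero they
form a semisimple category. Hence the usual choices of complements and of
representing cycles can be made naturally in $E$.

\begin{lemma}\label{tate}
For $m\ge1$ there is a natural resolution of algebras
$$(T,\delta)=(SE\otimes SZ,\delta)\longrightarrow SE/S^{>m}E .$$
The differential $\delta$ is $SE$-linear, preserves weight, and lowers resolution
degree by one. The generators $Z=M\oplus Z'$ have positive resolution degree, and:
\begin{enumerate}
\item $T'=SE\otimes(\Q\oplus M)$ is a subcomplex, and it is also a resolution of
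$SE/S^{>m}E$;
\item $M$ has excess exactly $m$, and $Z'$ has excess at least $2m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'$ be the minimal free resolution of $SE/S^{>m}E$ as a module over $SE$.
Then $M_i=\operatorname{Tor}_i^{SE}(SE/S^{>m}E,\Q)$ for $i\ge1$. These groups are
the homology of the Koszul complex $SE\otimes S(sE)$ truncated at word length $m$
in $E$. The full Koszul complex is exact in positive weights. So the homology of
the truncation in positive resolution degree lies in word length exactly $m$.
Thus $M_i$ has weight $m+i$.

Extend $\delta$ to a derivation of $T_{[0]}=SE\otimes SM$, and put $Z'_1=0$. For
$i\ge1$ let $T_{[i]}=SE\otimes S(M\oplus Z'_{\le i})$. Define $Z'_{i+1}$ to be a
copy of $H_i(T_{[i]})$, with $\delta$ a natural choice of representing cycles.
The union of the $T_{[i]}$ is the resolution $T$.

We show by induction that $H_i(T_{[i]})$ has excess at least $2m$. This gives the
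bound on $Z'_{i+1}$. Let $c$ be a homogeneous cycle of resolution degree $i$ and
excess at most $2m-1$. A monomial with two factors from $M$ has excess at least
$2m$. So does a monomial with a factor from $Z'$ and any other factor. Hence
$c=c'+z$, with $c'\in T'$ and $z\in Z'_i$. Now $\delta z=-\delta c'$ is a boundary
in $T_{[i-1]}$, so $z=0$ by the choice of $Z'_i$. Therefore $c$ is a cycle of $T'$
in positive resolution degree, and it is a boundary.
\end{proof}

For $m=0$ we let $T$ be the Koszul complex. In that case $Z=sE$ has excess $0$,
and all statements about $M$ and $T'$ are to be omitted.

In every case $Z$ has weight greater than $m$. So the part of $T$ of weight at
most $m$ is $S^{\le m}E$, and the part $T_{>m}$ of weight greater than $m$ is
acyclic. By semisimplicity, the acyclic subcomplex $T'_{>m}$ is a direct summand
of $T_{>m}$. We can therefore fix a natural map $h$ on $T_{>m}$ with
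$$\delta h+h\delta=1 .$$
It preserves weight, lowers excess by one, and preserves $T'_{>m}$.

\subsection{Perturbing the resolution}

Apply these functors, over $B$, to the dg $B$-module $(B\otimes V,d_0)$. From now
on $Z$, $M$ and $Z'$ stand for their values on $V$. We obtain
$$P=B\otimes T(V)=A\otimes SZ,\qquad P'=B\otimes T'(V)=A\otimes(\Q\oplus M).$$
The differential $d_0$ extends to $P$ by functoriality. It preserves weight and
resolution degree, and it preserves both $B\otimes M$ and $B\otimes Z'$. The
$B$-linear maps $\delta$ and $h$ are natural, so they anticommute with $d_0$.

An element of weight $w$ has cohomological degree at least $w$. So only finitely
many weights occur in each degree, and $P$ has finite type.

\begin{proposition}\label{perturb}
There is a $B$-linear derivation $t$ of $P$ with the following properties. It
extends $d-d_0$, preserves $P'$, and raises both weight and excess by at least
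one. Moreover
$$\partial=\delta+d_0+t$$
satisfies $\partial^2=0$.

The ideal $P_{>m}$ has a $B$-linear contraction for $\partial$ that lowers excess
by at most one and preserves $P'_{>m}$. Consequently the projection
$$\pi:(P,\partial)\to P/P_{>m}=(A/K^{m+1},d)$$
and its restriction to $P'$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
For $r\ge1$, let $\mathfrak a_r$ be the space of $A$-linear derivations of the
graded algebra $P$ that preserve $P'$ and raise weight by exactly $r$. Such a
derivation is the same as a $B$-linear map $B\otimes Z\to P_{>m}$ that raises
weight by $r$ and sends $M$ into $P'$. The operators
$$\Delta=[\delta,-],\qquad \Delta_0=[d_0,-]$$
are anticommuting differentials on $\mathfrak a_r$.

{\it A contraction of $\mathfrak a_r$.} For $\theta\in\mathfrak a_r$, let
$\tilde h\theta$ be the derivation that equals $h\circ\theta$ on $B\otimes Z$.
Since $d_0$ preserves $B\otimes Z$, the operator $\tilde h$ anticommutes with
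$\Delta_0$. Put $G=\Delta\tilde h+\tilde h\Delta$. For $z\in Z$ we have
$$(G\theta-\theta)(z)=\pm(\tilde h\theta)(\delta z)\pm h\theta(\delta z).$$
The right side depends only on the values of $\theta$ on generators of smaller
resolution degree. So $G$ is inverted by a geometric series that is finite on each
generator. It commutes with $\Delta$ and $\Delta_0$. Hence $H=\tilde hG^{-1}$
satisfies
\begin{equation}\label{contract}
(\Delta+\Delta_0)H+H(\Delta+\Delta_0)=1 .
\end{equation}
If $\theta$ raises excess by at least $e$, then so does $G^{-1}\theta$. Therefore
$H\theta$ raises excess by at least $e-1$.

{\it The induction.} We construct $t=\sum_{r\ge1}t_r$, where $t_r$ extends $d_r$,
preserves $P'$, raises weight by $r$, and raises excess by at least one. The
weight $r$ part of the equation $\partial^2=0$ is
\begin{equation}\label{mc}
[\delta+d_0,t_r]+\sum_{p+q=r}t_pt_q=0\qquad(p,q\ge1).
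\end{equation}
Suppose that $t_1,\dots,t_{r-1}$ have been found. Let $t'_r$ be the $B$-linear
derivation equal to $d_r$ on $V$ and to zero on $Z$. Put
$$o_r=[\delta+d_0,t'_r]+\sum_{p+q=r}t_pt_q .$$
This derivation vanishes on $A$, because $d^2=0$. Thus $o_r\in\mathfrak a_r$.

Let $\partial'=\delta+d_0+t_1+\dots+t_{r-1}+t'_r$. The term of lowest weight in
$(\partial')^2$ is $o_r$. So the identity $[\partial',(\partial')^2]=0$ gives
$(\Delta+\Delta_0)o_r=0$.

Next we bound the excess. On $Z$ the bracket $[d_0,t'_r]$ vanishes, since $t'_r$
kills $B\otimes Z$. The bracket $[\delta,t'_r]$ equals $t'_r\delta$ on $Z$, and
this raises excess by $r+1$. Each product $t_pt_q$ raises excess by at least two.
Hence $o_r$ raises excess by at least two.

Set $t_r=t'_r-Ho_r$. It raises excess by at least one, and it satisfies
\eqref{mc} by \eqref{contract}. The sum defining $t$ is finite in each degree.

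{\it The contraction of $P_{>m}$.} On $P_{>m}$ consider
$$g=\partial h+h\partial=1+th+ht .$$
The operator $g-1$ raises weight, so $g$ is invertible in each degree. It commutes
with $\partial$. Neither $g$ nor $g^{-1}$ lowers excess. So $hg^{-1}$ is the
required contraction.
\end{proof}

For $m\ge1$ and $z\in M$, write
$$\partial z=\partial_Mz+\kappa(z),\qquad
\partial_Mz\in A\otimes M,\quad \kappa(z)\in K^{m+1}.$$
The operators $\delta$ and $t$ raise excess, and $d_0M\subset B^+\otimes M$.
Hence $\partial_MM\subset A^+\otimes M$. Since $A^1=0$, the module
$(A\otimes M,\partial_M)$ is semifree. Since $P'_{>m}$ is acyclic, the $A$-linear
map
$$\kappa:A\otimes M\to K^{m+1}$$
is a quasi-isomorphism of degree one.

\subsection{Ordinary and derived powers of $K$}

The next lemma lets us replace $K^{(p)}$ by $K^p$. For maps into $A$, such a
comparison appears in \cite{JMP,C1}. We also need it for maps into $K$.

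\begin{lemma}\label{compare}
In a split model, $\mu_p=0$ if and only if the inclusion $K^p\to K$ is zero in
$\mathcal D(A)$. The same equivalence holds after composing both maps with
$K\to A$.
\end{lemma}

\begin{proof}
The morphism $\mu_p$ factors through the inclusion. We show that the inclusion
also factors through $\mu_p$.

Take $m=0$ in Proposition \ref{perturb}. This gives a semifree resolution
$R=A\otimes S(sV)\to B$, in which excess is word length in $V$. Its contraction
maps $K^{p+1}R$ into $K^pR$. So the inclusion $K^{p+1}R\to K^pR$ is null-homotopic
over $B$. As $B\to A\to B$ is the identity, this says that
$$K^{p+1}\lot_AB\to K^p\lot_AB$$
is zero in $\mathcal D(B)$. It is therefore zero in $\mathcal D(A)$.

It follows that the composite $K^{p+1}\to K^p\to K^p\lot_AB$ is zero. So
$K^{p+1}\to K^p$ factors through the multiplication $K^p\lot_AK\to K^p$. Induction
on $p$ gives a morphism $K^p\to K^{(p)}$ whose composite with $\mu_p$ is the
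inclusion.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{Euler derivations}

\begin{lemma}\label{euler}
Let $L=A\otimes SW$ be a minimal relative Sullivan algebra, with $W=W^{\ge2}$ of
finite type. Let $D$ be an $A$-linear derivation of $L$ of degree zero that
commutes with the differential. Suppose that the induced derivation $\bar D$ of
the fibre $SW$ acts as the identity on $H^+(SW)$. Then
$$L=A\oplus L_+,$$
where $L_+$ is a differential ideal that $D$ maps isomorphically onto itself.
\end{lemma}

\begin{proof}
We claim that all eigenvalues of $\bar D$ on the indecomposables $W^n$ are positive
integers. Suppose that this holds in degrees below $n$. Filtering by word length
shows that it also holds on $S^+(W^{<n})$. The sequence
$$H^n(SW)\longrightarrow W^n\xrightarrow{\ d\ }H^{n+1}(S(W^{<n}))$$
is exact and commutes with $\bar D$. So the claim holds in degree $n$.

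Now filter $L$ by degree in $A$. On the associated graded algebra, $D$ acts as
$1\otimes\bar D$. Hence the eigenvalues of $D$ on each finite dimensional space
$L^n$ are nonnegative integers. The generalized eigenspace of $0$ has dimension
$\dim A^n$. It contains $A^n$, so it equals $A^n$.

Let $L_+$ be the sum of the other generalized eigenspaces. The differential
preserves each generalized eigenspace, and eigenvalues add under multiplication.
Hence $L_+$ is a differential ideal.
\end{proof}

\subsection{From a linear retraction to a section}

By Lemma \ref{topology}(1), $\Lrelcat(f)\le\relcat(f)$. For the converse, suppose
that $\Lrelcat(f)\le m$ with $m\ge1$. Put $C=A/K^{m+1}$.

\medskip\noindent{\it The linear retraction.}
By Lemma \ref{compare}, the inclusion $K^{m+1}\to K$ is zero in $\mathcal D(A)$.
Since $A\otimes M$ is semifree, there is an $A$-linear map
$$\eta:A\otimes M\to K\qquad\text{with}\qquad d\eta-\eta\,\partial_M=\kappa .$$
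Extend $\eta$ by the identity of $A$. This gives a chain map $\eta:P'\to A$ that
retracts $P'$ onto $A$.

\medskip\noindent{\it The derivation.}
Define an $A$-linear derivation $\theta:P\to C$ along $\pi$ by
$$\theta(z)=-\pi\eta(z)\quad(z\in M),\qquad \theta(z)=0\quad(z\in Z').$$
It takes values in $K/K^{m+1}$. It vanishes on $A$. It also vanishes on every
monomial with at least two factors from $Z$, because $\pi(Z)=0$.

We check that $d\theta=\theta\partial$ on generators. For $z\in M$,
$$\theta\partial z=-\pi\eta\,\partial_Mz=-\pi(d\eta z-\kappa z)=d\theta z .$$
For $z\in Z'$ we must show that $\theta\partial z=0$. The term $d_0z$ lies in
$B\otimes Z'$, so $\theta$ kills it. The term $(\delta+t)z$ has excess at least
$2m$, by Lemma \ref{tate} and Proposition \ref{perturb}. Among its monomials, only
those of the form $ay$ with $a\in A$ and $y\in M$ can contribute. Since $y$ has
excess $m$, the coefficient $a$ lies in $K^m$. Therefore
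$$\theta(ay)=-\pi\bigl(a\,\eta(y)\bigr)\in\pi(K^m\cdot K)=0 .$$
So $\theta$ is a chain map. On $P'$ it is given by
\begin{equation}\label{theta}
\theta|_{P'}=\pi\circ(1-\eta).
\end{equation}

\medskip\noindent{\it The cone.}
Let $L=A\otimes SW\to C$ be a minimal relative Sullivan model of $A\to C$. Lift it
through $\pi$ to a quasi-isomorphism $j:L\to P$ of $A$-algebras. Using the
resolution $P'$, we find
$$H(SW)=H(\Q\lot_AC)=\Q\oplus M .$$
Since $M$ has finite type and lies in degrees at least $3$, the same is true of
$W$.

The map $\pi j$ is a surjective quasi-isomorphism. Hence so is the induced map
$\Der_A(L,L)\to\Der_A(L,C)$. We can therefore lift the cocycle $\theta j$ to an
$A$-linear derivation $D$ of $L$ that commutes with the differential and satisfies
$$\pi jD=\theta j .$$

In $\mathcal D(A)$, identify $L$, $P$ and $P'$ with $C$ by the given
quasi-isomorphisms. By \eqref{theta}, $D$ represents the endomorphism $1-\eta$,
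where $\eta$ is viewed as an endomorphism that factors through $A$. After applying
$\Q\lot_A-$, the endomorphism $\eta$ factors through $\Q$. So it vanishes on
cohomology of positive degree. Thus $\bar D$ is the identity on $H^+(SW)$.

Lemma \ref{euler} now gives $L=A\oplus L_+$. Let $\lambda:L\to A$ be the
projection. It is a map of differential $A$-algebras. Since $\theta$ takes values
in $K/K^{m+1}$, we have $\varphi\pi jD=0$. Since $D(L_+)=L_+$, the map
$\varphi\pi j$ kills $L_+$. Hence $\varphi\lambda=\varphi\pi j$, and Lemma
\ref{topology}(2) gives $\relcat(f)\le m$. This proves the Main Theorem. \qed

\medskip
Corollary \ref{one} follows from the Main Theorem, Lemma \ref{topology}(1), and
the inequality $\Lrelcat\le\Msecat+1$.

\begin{remark}
If $Y$ is a point, then $B=\Q$. Every module retraction $P'\to A$ then sends $M$
into $K=A^+$, for reasons of degree. So $\Lrelcat=\Msecat$, and we recover Hess's
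theorem. For general $Y$, a retraction can have a nonzero component in $B$. We
will see in \S\ref{examples} that this component cannot always be removed.
\end{remark}

\section{Poincar\'e duality}\label{duality}

A finite dimensional connected dgca $F$ is a {\bf Poincar\'e duality dgca} if
$$F\cong\Hom_\Q(F,\Q)[-n]$$
as dg $F$-modules, for some $n$. Tensor products of such algebras are again of
this kind. Lambrechts and Stanley \cite{LSt} proved that every simply connected
dgca whose cohomology satisfies Poincar\'e duality is weakly equivalent to a
Poincar\'e duality dgca.

\begin{lemma}\label{injective}
Let $K$ be a differential ideal in a Poincar\'e duality dgca $F$. If
$K^{(m+1)}\to F$ is zero in $\mathcal D(F)$, then so is
$\mu_{m+1}:K^{(m+1)}\to K$.
\end{lemma}

\begin{proof}
The functor $\Hom_F(-,F)\cong\Hom_\Q(-,\Q)[-n]$ is exact and preserves
quasi-isomorphisms. So a chain map into $F$ that is zero in $\mathcal D(F)$ is
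null-homotopic. Also, $F$-linear maps into $F$ extend from submodules.

Let $N$ be the $m$-th tensor power over $F$ of a semifree resolution of $K$, and
let $\nu:N\to F$ be the multiplication. Then $K^{(m+1)}$ is represented by
$N\otimes_FK=KN\subset N$. The morphism $\mu_{m+1}$ is represented by
$$\nu\otimes1:N\otimes_FK\to F\otimes_FK=K .$$

By hypothesis, the restriction of $\nu$ to $KN$ is null-homotopic as a map to $F$.
Extend the homotopy to an $F$-linear map $s:N\to F$ of degree $-1$. The chain map
$\nu'=\nu-ds-sd$ is homotopic to $\nu$ and vanishes on $KN$. Thus
$\nu'(N)\cdot K=0$, which means that $\nu'\otimes1=0$. Since $\nu\otimes1$ is
homotopic to $\nu'\otimes1$, it is null-homotopic as a map to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pd}]
Choose a quasi-isomorphism from $SW$ to a Poincar\'e duality dgca $F$. The
multiplication $F^{\otimes r}\to F$ is a surjective model of $\Delta_r$. Lemma
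\ref{injective}, applied to its kernel, gives
$\Lrelcat(\Delta_r)=\Msecat(\Delta_r)$. By the Main Theorem,
$$\MTC_r(X)\le\TC_r(X)\le\relcat(\Delta_r)=\Lrelcat(\Delta_r)=\MTC_r(X).$$

It remains to identify this number; compare \cite{CKV}. The algebra
$A=(SW)^{\otimes r}$ is a split model of $\Delta_r$. We take $B$ to be the first
factor, and $V$ to be spanned by the differences of corresponding generators.

Let $n$ be the top degree of $H(A)$. Choose a linear form $\int$ on $A^n$ that
vanishes on coboundaries and is nonzero on the top class. The map
$a\mapsto\int(a\cdot-)$ is a quasi-isomorphism $A\to\Hom_\Q(A,\Q)[-n]$. Hence
$$\Hom_{\mathcal D(A)}(K^{m+1},A)\cong\Hom_\Q(H^n(K^{m+1}),\Q),$$
and the inclusion corresponds to the restriction of $\int$. By Lemma
\ref{compare}, $\MTC_r(X)\le m$ if and only if this restriction is zero. That
happens exactly when the top class has no representative in $K^{m+1}$.
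\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
Let $A,K$ and $A',K'$ be the split models just used, for $X$ and for $X'$. Put
$p=\TC_r(X)$ and $p'=\TC_r(X')$. Let $\omega\in K^p$ and $\omega'\in(K')^{p'}$
represent the top classes. The ideal for the product is
$$K''=K\otimes A'+A\otimes K',$$
and $\omega\otimes\omega'$ lies in $(K'')^{p+p'}$.

By Theorem \ref{pd}, $\omega\notin K^{p+1}+dA$. So there is a homogeneous linear
form $\ell$ on $A$ that vanishes on $K^{p+1}+dA$ and has $\ell(\omega)=1$. Choose
$\ell'$ on $A'$ in the same way. Then $\ell\otimes\ell'$ vanishes on coboundaries
and on $(K'')^{p+p'+1}$, and it takes the value $1$ on $\omega\otimes\omega'$. So
the top class of the product has no representative in $(K'')^{p+p'+1}$. Now apply
Theorem \ref{pd} to $X\times X'$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Sectional category can be smaller than relative category}

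We prove Theorem \ref{counter}. The obstruction is a Massey product. It is nonzero
in $K$, but in $A$ it lies in the indeterminacy.

Let $m\ge2$ and $X=(S^{2m+1}\times S^2)\vee\CP^m$. Write $f=\iota+\xi$, where
$\iota$ is the inclusion of $Y=S^{2m+1}$ and $\xi$ is the Hopf map. Let
$\rho:X\to Y$ collapse $\CP^m$ and project onto $S^{2m+1}$. Then $\rho f$ is
homotopic to the identity.

\medskip\noindent{\it The sectional category.}
The generator of $H^2(\CP^m)$ lies in $\ker f^*$, and its $m$-th power is nonzero.
So $\secat(f)\ge m$. On the other hand,
$$\secat(f)\le\cat(X)=\max(2,m)=m .$$
Both estimates also hold after rationalization.

\medskip\noindent{\it A Massey product in $K$.}
Let $A$ be a split model of $f$, with $B=S(b)$ and $|b|=2m+1$. Since $B^2=B^3=0$,
the ideal $K$ contains $A^2$ and $A^3$. Choose cocycles $x,u\in K$ of degree $2$
that represent the generators coming from $S^2$ and from $\CP^m$. The group
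$H^{2m+1}(X)$ is spanned by $b$, and $f^*b\ne0$. Hence
\begin{equation}\label{vanish}
H^{2m+1}(K)=0 .
\end{equation}

Let $j:A\to H^*(S^{2m+1}\times S^2)$ model the inclusion of the first wedge
summand. Then $j(u)=0$ and $j(xb)\ne0$. Choose $p\in A$ and $q\in K$ with
$$dp=u^{m+1},\qquad dq=xu .$$
Subtracting a multiple of $b$ from $p$, we may assume that $j(p)=0$.

Under the pairing between indecomposables and homotopy groups, $p$ then vanishes
on $\iota$. Its restriction to the minimal model of $\CP^m$ is the generator of
degree $2m+1$, so $p$ does not vanish on $\xi$. Therefore $\varphi(p)=cb$ with
$c\ne0$. The elements
$$s_1=p-cb,\qquad s_2=qu^{m-1}$$
lie in $K$ and satisfy
\begin{equation}\label{prims}
ds_1=u^{m+1},\qquad ds_2=xu^m .
\end{equation}
The element $xs_1-us_2$ is a cocycle. It is not exact, because
$$j(xs_1-us_2)=-c\,j(xb)\ne0 .$$
By \eqref{vanish}, any other solutions $s_1,s_2\in K$ of \eqref{prims} differ from
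these by coboundaries. So $xs_1-us_2$ is non-exact for every solution in $K$.

\medskip\noindent{\it The relative category.}
Let $N$ be the semifree $A$-module on generators $e_1,e_2,e_3$, with
$$de_1=de_2=0,\qquad de_3=xe_1-ue_2 .$$
Define a chain map $N\to K^{m+1}$ by
$$e_1\mapsto u^{m+1},\qquad e_2\mapsto xu^m,\qquad e_3\mapsto0 .$$
Suppose that $K^{m+1}\to K$ were zero in $\mathcal D(A)$. Then the composite
$N\to K$ would have a null-homotopy $s$. The elements $s(e_1),s(e_2)\in K$ would
solve \eqref{prims}, and we would have
$$x\,s(e_1)-u\,s(e_2)=-d\,s(e_3).$$
This contradicts the previous paragraph.

By Lemma \ref{compare}, $\Lrelcat(f)>m$. By Lemma \ref{topology}(1),
$\relcat(f)>m$, both for $f$ and for its rationalization. Finally \eqref{upto}
gives $\relcat(f)=m+1$. This proves Theorem \ref{counter}. \qed

\begin{remark}
For $m=2$ there is a short check that uses no models of maps. The cofibre of $f$
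is $(\CP^2\vee S^2)\cup e^7$. Up to sign, the top cell is attached by the
Whitehead product of the Hopf map and the inclusion of $S^2$. This is the space of
Lemaire and Sigrist \cite{LS}, which has rational category $3$. The category of
the cofibre of a map is at most its relative category \cite{DH1}. So
$\relcat(f)\ge3$, while $\cat(X)=2$.
\end{remark}

In the language of perturbations, $f$ is obtained from $\iota$ by the substitution
$p\mapsto p-cb$. This substitution does not change the homotopy type of $X$. It
does move the ideal $K$, and relative category detects the move. The examples also
show that the outer bound in Corollary \ref{one} is sharp. Indeed, that corollary
forces $\Msecat(f)=m$, while $\relcat(f)=m+1$.

\subsection{Open questions}

Is $\Lrelcat(\Delta_r)=\Msecat(\Delta_r)$ for every rational space $X$? By the
Main Theorem, a positive answer would give $\TC_r=\MTC_r$ and $\TC=\TC^M$ for all
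rational spaces. Lemma \ref{injective} gives this answer under Poincar\'e duality.
Theorem \ref{counter} shows that a general proof must use more about the diagonal
than the existence of a retraction.

We also do not know whether $\secat(f)=\Msecat(f)+1$ can occur for a map of
rational spaces with a homotopy retraction. In the examples above, these two
invariants agree.

\end{document}
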